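# Propagation of singularities for distribution vectors: a short proof with the sharp exponent

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Manchon's propagation of singularities theorem for distribution vectors of a unitary representation of any Lie group. The squared norm of a wave packet transform satisfies a differential inequality along the Hamiltonian flow, and Grönwall's lemma finishes the proof. For an operator of order $m$ we obtain a gain of $m-1$ derivatives, the case Manchon's argument did not reach. The gain $m-\delta$ with $0<\delta<1/2$ printed in his statement is false: an example shows that $m-1$ is best possible.

## 1. Introduction

### Definitions

Let $\pi$ be a unitary representation of an $n$-dimensional Lie group $G$ on a Hilbert space $\mathcal H$, with inner product linear in the first variable. Fix a basis $X_1,\dots,X_n$ of $\mathfrak g$ and declare it orthonormal. The Sobolev space $\mathcal H^s$ has norm $\|v\|_s=\|\Lambda^sv\|$, where $\Lambda=(1-\sum d\pi(X_j)^2)^{1/2}$.

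We use the basic facts about this scale [N, Go]. The smooth vectors form $\mathcal H^\infty=\bigcap\mathcal H^s$, the distribution vectors form $\mathcal H^{-\infty}=\bigcup\mathcal H^s$, and a product of $j$ operators $d\pi(X)$ is bounded from $\mathcal H^j$ to $\mathcal H$.

The next definitions are those of [M]. Write $\hat f(\xi)=\int f(x)e^{-i\langle\xi,x\rangle}dx$, and write $\check p$ for the inverse transform. If $\check p$ is a compactly supported distribution on $\mathfrak g$, set
$$\mathrm{Op}(p)=\int\check p(x)\,\pi(\exp x)\,dx .$$
These operators preserve $\mathcal H^\infty$. They, and identities between them, extend to $\mathcal H^{-\infty}$ by duality.

Fix an open neighbourhood $U$ of $0\in\mathfrak g$ on which $\exp$ is a local diffeomorphism. The class $AS^m$ consists of the smooth $p$ on $\mathfrak g^*$ such that $|\partial^\alpha p(\xi)|\le C_\alpha(1+|\xi|)^{m-|\alpha|}$ and $\check p$ has compact support in $U$.

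Let $u\in\mathcal H^{-\infty}$ and $s\in\mathbb R\cup\{\infty\}$. A point $\xi_0\ne0$ lies outside the wave front set $WF_s(u)$ if some $q\in AS^0$ satisfies
$$\mathrm{Op}(q)u\in\mathcal H^s,\qquad \liminf_{t\to+\infty}|q(t\xi_0)|>0 .$$

The Poisson bracket is $\{f,a\}(\xi)=\langle\xi,[df(\xi),da(\xi)]\rangle$. The Hamiltonian field of a real function $a$ is defined by $H_af=\{f,a\}$, that is,
$$H_a(\xi)=\tfrac{d}{dt}\big|_{t=0}\,\mathrm{Ad}^*(\exp tX)\,\xi,\qquad X=da(\xi).$$

### Results

Let $p\in AS^m$ have principal symbol $a+ib$. This means that $a$ and $b$ are real, smooth and positively homogeneous of degree $m$ on $\mathfrak g^*\setminus0$, and that $p-a-ib$ satisfies the symbol estimates of order $m-1$ for $|\xi|\ge1$. Every classical symbol has a principal symbol.

Let $\gamma:[t_0,t_1]\to\mathfrak g^*\setminus0$ be an integral curve of $H_a$, with $b\ge0$ near $\gamma$. For $u\in\mathcal H^{-\infty}$, consider the assertion

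> $(\mathrm P_\delta)$ If $WF_s(\mathrm{Op}(p)u)\cap\gamma=\emptyset$ and $\gamma(t_1)\notin WF_{s+m-\delta}(u)$, then $WF_{s+m-\delta}(u)\cap\gamma=\emptyset$.

**Theorem A.** *$(\mathrm P_1)$ holds for all $G,\pi,p,\gamma,u$ as above and all $s\in\mathbb R\cup\{\infty\}$.*

**Theorem B.** *For every $\delta<1$, $(\mathrm P_\delta)$ fails on the Heisenberg group, with $p$ real and linear and $p=0$ on $\gamma$.*

Replacing $s$ by $s+1-\delta$ in Theorem A gives $(\mathrm P_\delta)$ for every $\delta\ge1$. For $\delta<1$ it gives the conclusion of $(\mathrm P_\delta)$ under the corrected hypothesis $WF_{s+1-\delta}(\mathrm{Op}(p)u)\cap\gamma=\emptyset$. Applying Theorem A to $p$ and $-p$ on subsegments of $\gamma$ gives the invariance statement of [M, Corollaire III.3.5], with the correct exponent.

**Corollary.** *Let $b=0$ and $s\in\mathbb R\cup\{\infty\}$. If $\gamma$ avoids $WF_s(\mathrm{Op}(p)u)$, then $\gamma$ is either contained in $WF_{s+m-1}(u)$ or disjoint from it.*

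*Signs.* The direction of propagation depends on the signs in the Fourier transform and in $H_a$, which [M] does not define explicitly. Ours are matched so that, as in Hörmander's theorem, the bicharacteristics of $-i\partial_t$ run towards increasing $t$. If both signs are reversed, Theorem A holds verbatim. If only one is reversed, as some formulas in [M] suggest, it holds with $t_0$ and $t_1$ exchanged. Theorem B and the Corollary do not depend on this choice.

### Previous work

For distributions on manifolds, $(\mathrm P_1)$ is Hörmander's theorem [H, §3.5]. For representations, the central result of Manchon's paper [M, Théorème III.3.1] states $(\mathrm P_\delta)$ for $0<\delta<1/2$, when $a=0$ on $\gamma$. He notes that his method does not reach the classical value $\delta=1$.

By Theorem B, **the printed statement cannot be proved without correcting the exponent**. The argument in [M] reduces to $m=\delta$ and then uses a symbol $a_0$ of order $0$ with $\{a,a_0\}=1$ on a cone, although this bracket has order $\delta-1<0$.

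I know of no other published proof for representations. Manchon's is a positive commutator argument. It rests on a symbolic calculus, a version of that calculus with a parameter, a holomorphic functional calculus, parametrices, a weak form of the sharp Gårding inequality, an escape function and a regularization. One could instead try to work in the later calculus of Nelson and Venkatesh [NV], or to apply Hörmander's argument to the vector-valued distribution $g\mapsto\pi(g)u$. Both routes still use a pseudodifferential calculus and the sharp Gårding inequality.

### What is new

We determine the exact range $\delta\ge1$, and our proof uses none of the tools just listed. Its only inputs are the facts about $\mathcal H^s$ quoted above and textbook analysis. Three observations carry it.

1. On a wave packet, $p$ can be replaced by its first-order Taylor polynomial.
2. The real linear part of that polynomial generates a unitary one-parameter group, which moves packets along $H_a$.
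3. The imaginary linear part is absorbed by the inequality $|db|^2\le Cb$.

Several ingredients have Euclidean models. Wave packet transforms go back to Córdoba and Fefferman [CF]. Their use to turn an operator into its Hamiltonian field, and to prove lower bounds, appears in Tataru's work [T1, T2]. Lemma 1(b) adapts the change of window in time-frequency analysis [Gr, Ch. 11]. Proposition 6 is an analogue of a criterion of Gérard [Gé] and of Kato, Kobayashi and Ito [KKI]. Vectors localized at the same scale are central in [NV]. We invoke no result from these works.

## 2. Wave packets

Throughout, $0<\varepsilon\le1$, $K$ is a compact subset of $\mathfrak g^*\setminus0$, and $k,l\ge0$ are even integers. We fix $u\in\mathcal H^{-k}$ and an integer $N>2k+n$, which will later be taken large. Constants never depend on $\varepsilon$, on $\xi$, or on a vector called $v$. They may depend on $u$, $N$ and the other fixed data. We take $\varepsilon$ small whenever needed.

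If $\kappa$ is smooth and supported in a fixed compact subset of $U$, then
$$\Big\|\int\kappa(x)\pi(\exp x)v\,dx\Big\|_l\le C\|v\|_{-k}\sum_{|\alpha|\le k+l}\|\partial^\alpha\kappa\|_{L^1}.\tag{1}$$
Indeed, multiplying $\pi(\exp x)$ on either side by $d\pi(X)$ amounts to differentiating it along a smooth vector field on $U$. So in $\int\kappa(x)\Lambda^l\pi(\exp x)\Lambda^k\,dx$ we can move all derivatives onto $\kappa$.

Fix an even $\phi\in C_c^\infty(\mathfrak g)$ with $\phi\ge0$ and $\phi=1$ near $0$, supported in a ball about $0$ that lies in $U$ and has radius at most $1/4$. For a compactly supported distribution $\theta$, put
$$T_\xi(x)=e^{i\langle\xi,x\rangle/\varepsilon}\pi(\exp\varepsilon x),\qquad T_\xi(\theta)=\int\theta(x)T_\xi(x)\,dx,\qquad W_\xi=T_\xi(\phi).$$
The operator $W_\xi$ is self-adjoint. By (1) it maps $\mathcal H^{-\infty}$ to $\mathcal H^\infty$, smoothly in $\xi$. A change of variables shows that
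$$T_\xi(\theta)=\mathrm{Op}(p)\quad\text{when}\quad\hat\theta(\zeta)=p\big((\xi+\varepsilon\zeta)/\varepsilon^2\big).\tag{2}$$
Thus $W_\xi$ selects the frequencies within about $1/\varepsilon$ of $\xi/\varepsilon^2$. We measure its output, and a local average of its output, by
$$F_v(\xi)=\|W_\xi v\|,\qquad M_v(\xi)^2=\int(1+|\zeta|)^{-N-n-1}F_v(\xi+\varepsilon\zeta)^2\,d\zeta .$$
By (1), for all $\xi$ and all $\varepsilon\le1$,
$$F_v(\xi)\le C\varepsilon^{-2k}(1+|\xi|)^k\|v\|_{-k}.\tag{3}$$

The vector $W_\xi v$ is the Fourier transform at $-\xi/\varepsilon$ of the function $x\mapsto\phi(x)\pi(\exp\varepsilon x)v$. This function has norm $\phi(x)\|v\|$, and its derivatives of order at most $l$ have norm at most $C\|(1+\varepsilon\Lambda)^lv\|$. Plancherel's theorem and integration by parts give
$$\varepsilon^{-n}\int_{\mathfrak g^*}F_v^2\,d\xi=(2\pi)^n\|\phi\|_{L^2}^2\|v\|^2,\tag{4}$$
$$\sup_KF_v^2+\varepsilon^{-n}\int_KF_v^2\,d\xi\le C\|(\varepsilon+\varepsilon^2\Lambda)^lv\|^2.\tag{5}$$

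Call a family of test functions *bounded* if the supports lie in a fixed ball and each derivative is uniformly bounded. Call a family of distributions $\theta$ *bounded* if the supports lie in a fixed ball and $|\theta(f)|\le C\|f\|_{C^j}$ with fixed $C$ and $j$. The families may depend on $\varepsilon$ and $\xi$.

**Lemma 1.** *Let $\psi$ be a bounded family of test functions and $\theta$ a bounded family of distributions. For $\xi\in K$ and small $\varepsilon$:*

*(a) Each of $T_\xi(\psi)T_\xi(\theta)$ and $T_\xi(\theta)T_\xi(\psi)$ has the form $T_\xi(\psi')$, with $\psi'$ a bounded family of test functions.*

*(b) $\|T_\xi(\psi)v\|\le CM_v(\xi)$. In particular, $F_v\le CM_v$ on $K$.*

*Proof.* (a) By Taylor's formula, for bounded $x,y$ and small $\varepsilon$,
$$\exp(\varepsilon x)\exp(\varepsilon y)=\exp(\varepsilon z),\qquad z=x+y+\varepsilon\beta(\varepsilon,x,y).$$
Here $\beta$ is smooth up to $\varepsilon=0$, and $\beta(0,x,y)=\frac12[x,y]$. Hence $T_\xi(x)T_\xi(y)=e^{-i\langle\xi,\beta\rangle}T_\xi(z)$.

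The map $x\mapsto z$ is close to a translation, so it has a smooth inverse $x=x(\varepsilon,y,z)$. Therefore $T_\xi(\psi)T_\xi(\theta)=T_\xi(\psi')$, where
$$\psi'(z)=\int\theta(y)\,\psi(x)\,e^{-i\langle\xi,\beta(\varepsilon,x,y)\rangle}\,\Big|\det\frac{\partial x}{\partial z}\Big|\,dy.\tag{6}$$
The factor multiplying $\theta(y)$ has uniformly bounded derivatives in $(y,z)$ and bounded support in $z$. So $\psi'$ is bounded. The other order is symmetric.

(b) Suppose $\phi=1$ on $|x|\le2r$. By a finite partition of unity, we may assume that $\psi$ is supported in a ball $|x-y|\le r$. By (a) and its proof, $T_\xi(-y)T_\xi(\psi)=T_\xi(\psi')$, with $\psi'$ bounded and supported in $|x|\le2r$. Then $\psi'=\psi'\phi$, and Fourier inversion gives
$$T_\xi(-y)T_\xi(\psi)v=(2\pi)^{-n}\int\widehat{\psi'}(\zeta)\,W_{\xi+\varepsilon\zeta}v\,d\zeta .$$
The operator $T_\xi(-y)$ is unitary, and $\widehat{\psi'}$ decays rapidly, uniformly. The Cauchy–Schwarz inequality finishes the proof. ∎

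Conversely, $F_u$ controls $M_u$ after integration against a slowly varying weight. For a compact set $V$, put
$$w_V(\xi)=\big(1+\operatorname{dist}(\xi,V)/\varepsilon\big)^{-N}.$$

**Lemma 2.** *If $V$ lies in the interior of a compact set $V'$, then*
$$\int_{V'}w_VM_u^2\le C\int_{V'}w_VF_u^2+C\varepsilon^{N-4k}.$$
*The constant is uniform when $V$ stays bounded and stays a fixed distance away from the complement of $V'$.*

*Proof.* We have $w_V(\xi)\le(1+|\zeta|)^Nw_V(\xi+\varepsilon\zeta)$. Hence $\int_{\mathfrak g^*}w_VM_u^2\le C\int_{\mathfrak g^*}w_VF_u^2$. Outside $V'$, use (3) and the bound $w_V\le C\varepsilon^N(1+|\xi|)^{-N}$. ∎

We now linearize a symbol on a packet. For $Z\in\mathfrak g_{\mathbb C}$, put
$$L_\xi(Z)=i\varepsilon\,d\pi(Z)-\varepsilon^{-1}\langle\xi,Z\rangle .$$
This is $T_\xi(\theta)$ with $\hat\theta(\zeta)=\langle\zeta,Z\rangle$. So Lemma 1 gives
$$\|W_\xi L_\xi(Z)u\|\le C|Z|\,M_u(\xi)\qquad(\xi\in K).\tag{7}$$

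**Lemma 3.** *Let $p\in AS^m$ and $p_\varepsilon(\xi)=\varepsilon^{2m}p(\xi/\varepsilon^2)$. For $\xi\in K$, in the norm of $\mathcal H$,*
$$\varepsilon^{2m}W_\xi\mathrm{Op}(p)u=p_\varepsilon(\xi)W_\xi u+\varepsilon W_\xi L_\xi\big(dp_\varepsilon(\xi)\big)u+O\big(\varepsilon^2M_u(\xi)\big)+O(\varepsilon^\infty).$$

*Proof.* Split $\check p=\phi(\cdot/\varepsilon)\check p+\kappa$.

The part $\kappa$ is negligible. Fix an integer $j>|m|+n$. When $|\nu|=j+|\alpha|$, the distribution $x^\nu\partial^\alpha\check p$ has an integrable Fourier transform. Hence $|\partial^\alpha\check p(x)|\le C|x|^{-j-|\alpha|}$ for $x\neq0$, and so $|\partial^\alpha\kappa|\le C\varepsilon^{-j-|\alpha|}$. By (1), the vector $v=\int\kappa(x)\pi(\exp x)u\,dx$ satisfies $\|(1+\varepsilon\Lambda)^lv\|\le C_l\varepsilon^{-j-k}$ for every $l$. By (5), $W_\xi v=O(\varepsilon^\infty)$.

By (2), the other part contributes $W_\xi T_\xi(\phi\theta)u$, where $\hat\theta(\zeta)=p_\varepsilon(\xi+\varepsilon\zeta)$. Write
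$$p_\varepsilon(\xi+\varepsilon\zeta)=p_\varepsilon(\xi)+\varepsilon\langle\zeta,dp_\varepsilon(\xi)\rangle+\varepsilon^2r(\zeta).$$
We claim that $|r(\zeta)|\le C(1+|\zeta|)^{2|m|+2}$. The symbol estimates say that $|\partial^\alpha p_\varepsilon(\eta)|\le C(\varepsilon^2+|\eta|)^{m-|\alpha|}$. If $|\varepsilon\zeta|\le|\xi|/2$, the claim follows from Taylor's formula. Otherwise $\varepsilon^{-1}\le C|\zeta|$, and it follows by bounding each term separately.

Thus $\phi\check r$ is a bounded family of distributions. By Lemma 1 it contributes $O(\varepsilon^2M_u(\xi))$. The two polynomial terms have inverse Fourier transforms supported at $0$, near which $\phi=1$. They give the two main terms. ∎

## 3. The differential inequality

**Proposition 4.** *Let $p\in AS^m$ have principal symbol $a+ib$, with $b\ge0$ near $K$. Put $f=\mathrm{Op}(p)u$. Then on $K$,*
$$-H_a(F_u^2)\le CM_u^2+\varepsilon^{4m-4}F_f^2+O(\varepsilon^\infty).$$

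*Proof.* Fix $\xi\in K$, and put
$$X=da(\xi),\qquad A=\operatorname{Re}\big(W_\xi\,d\pi(X)u,\;W_\xi u\big).$$
We compute $A$ in two ways.

First, a linear change of variables gives the exact identity
$$\pi(g)W_\xi\pi(g)^{-1}=T_{\mathrm{Ad}^*(g)\xi}(\phi^g),\qquad\phi^g=|\det\mathrm{Ad}(g)|^{-1}\,\phi\circ\mathrm{Ad}(g)^{-1}.$$
Differentiate it along $g=\exp tX$ at $t=0$. We get
$$d\pi(X)W_\xi-W_\xi\,d\pi(X)=H_aW_\xi+T_\xi(\psi),$$
where $H_a$ differentiates in $\xi$ and $\psi$ is a bounded family of test functions. Apply this to $u$, pair with $W_\xi u$, and take real parts. The first term drops out because $d\pi(X)$ is skew-symmetric. By Lemma 1(b),
$$-H_a(F_u^2)=2A+O(M_u^2).\tag{8}$$

Second, $p_\varepsilon=a+ib+O(\varepsilon^2)$ on $K$, together with first derivatives. So we may replace $p_\varepsilon$ by $a+ib$ in Lemma 3. Pair that identity with $\varepsilon^{-2}W_\xi u$ and take imaginary parts. Using (7) for $Z=i\,db(\xi)$, and (3) for the negligible term, we get
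$$\varepsilon^{2m-2}\operatorname{Im}(W_\xi f,W_\xi u)=A+\varepsilon^{-2}bF_u^2+O\big(\varepsilon^{-1}|db|F_uM_u\big)+O(M_u^2)+O(\varepsilon^\infty).\tag{9}$$

For a fixed small $\tau>0$,
$$0\le b\big(\xi-\tau\nabla b(\xi)\big)\le b(\xi)-\tfrac\tau2|db(\xi)|^2 .$$
This is Glaeser's inequality $|db|^2\le Cb$. It shows that the first error term in (9) is at most $\varepsilon^{-2}bF_u^2+CM_u^2$ in absolute value. Therefore
$$A\le\varepsilon^{2m-2}F_fF_u+CM_u^2+O(\varepsilon^\infty).$$
Insert this in (8), and use $2\varepsilon^{2m-2}F_fF_u\le\varepsilon^{4m-4}F_f^2+CM_u^2$. ∎

## 4. Wave packets detect the wave front set

For real $\sigma$ and a bounded set $V\subset\mathfrak g^*$, put
$$[v]_{\sigma,V}^2=\int_0^1\int_V\varepsilon^{-4\sigma-n}F_v(\xi)^2\,d\xi\,\frac{d\varepsilon}{\varepsilon}.$$
By (3), any range $\varepsilon_0\le\varepsilon\le1$ contributes at most $C\|v\|_{-k}^2$, for any $k$. So only small $\varepsilon$ matters.

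**Lemma 5.** $[v]_{\sigma,K}\le C\|v\|_\sigma$.

*Proof.* Put $\rho=\varepsilon^2\Lambda$, and take an even $l>2|\sigma|$. By (2), $\rho^2=T_\xi(\theta)$ with $\hat\theta(\zeta)=\varepsilon^4+|\xi+\varepsilon\zeta|^2$, and this $\theta$ is a bounded family. Applying Lemma 1 to $W_\xi\rho^l$ gives $F_v\le CM_{\rho^{-l}v}$ on $K$. By (4),
$$\varepsilon^{-n}\int_KF_v^2\le C\|\rho^{-l}v\|^2 .$$
Apply this to the spectral part of $v$ where $\rho>1$. On the part where $\rho\le1$, apply (5), noting that there $\varepsilon+\rho\le2\rho^{1/2}$. Together these give
$$\varepsilon^{-n}\int_KF_v^2\le C\big\|\min(\rho,\rho^{-1})^{l/2}v\big\|^2 .$$
The lemma follows from the spectral theorem and the identity
$$\int_0^\infty\varepsilon^{-4\sigma}\min\big(\varepsilon^2\lambda,(\varepsilon^2\lambda)^{-1}\big)^l\,\frac{d\varepsilon}\varepsilon=C\lambda^{2\sigma}.\qquad∎$$

**Proposition 6.** *Let $\xi_0\neq0$ and $s\in\mathbb R\cup\{\infty\}$. Then $\xi_0\notin WF_s(u)$ if and only if $\xi_0$ has a neighbourhood $V$ such that $[u]_{\sigma,V}<\infty$ for all real $\sigma\le s$.*

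In particular, $WF_s(u)$ does not depend on the choice of $U$.

*Proof of necessity.* Let $q$ be as in the definition of $WF_s$, and put $f=\mathrm{Op}(q)u\in\mathcal H^s$. The functions $q_\varepsilon=q(\cdot/\varepsilon^2)$ are uniformly Lipschitz near $\xi_0$. So for small $\varepsilon$ we have $|q_\varepsilon|\ge c>0$ on a fixed closed ball $V'\not\ni0$ about $\xi_0$. By Lemma 3 and (7),
$$F_u\le CF_f+C\varepsilon M_u+O(\varepsilon^\infty)\quad\text{on }V'.$$
Let $V$ be a smaller concentric closed ball. Square, integrate against $w_V$, and apply Lemma 2:
$$\int_{V'}w_VF_u^2\le C\int_{V'}F_f^2+C\varepsilon^2\int_{V'}w_VF_u^2+C\varepsilon^{N-4k}.$$
For small $\varepsilon$ the middle term is absorbed on the left. Given $\sigma\le s$, take $N>4k+4|\sigma|+n$. Since $w_V=1$ on $V$, Lemma 5 applied to $f$ gives $[u]_{\sigma,V}<\infty$.

*Proof of sufficiency.* We may take $V$ compact with $0\notin V$. Choose a smooth $\chi$ supported in $V$, with $0\le\chi\le1$ and $\chi(\xi_0)=1$. For a small $\varepsilon_0$, we will find $q\in AS^0$ with $\lim_{t\to\infty}q(t\xi_0)>0$ and
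$$(\mathrm{Op}(q)u,v)=\int_0^{\varepsilon_0}\!\!\int\varepsilon^{-n}\chi(\xi)\,(W_\xi u,W_\xi v)\,d\xi\,\frac{d\varepsilon}\varepsilon\qquad(v\in\mathcal H^\infty).\tag{10}$$
This suffices. By Cauchy–Schwarz and Lemma 5, the right side is at most $C[u]_{\sigma,V}\|v\|_{-\sigma}$ in absolute value. Hence $\mathrm{Op}(q)u\in\mathcal H^\sigma$ for all real $\sigma\le s$.

By (6), $W_\xi^2=T_\xi(\Psi_{\varepsilon,\xi})$. The function $\Psi_{\varepsilon,\xi}(z)$ is smooth in $(\varepsilon,\xi,z)$ up to $\varepsilon=0$, has bounded support in $z$, and satisfies $\Psi_{0,\xi}(0)=\int\phi^2$. By (2), the operator $\varepsilon^{-n}\int\chi(\xi)W_\xi^2\,d\xi$ has symbol $\eta\mapsto B_\varepsilon(\varepsilon^2\eta)$, where
$$B_\varepsilon(\eta)=\int\chi(\eta-\varepsilon\zeta)\,\widehat\Psi_{\varepsilon,\eta-\varepsilon\zeta}(\zeta)\,d\zeta .$$
Set
$$q(\eta)=\int_0^{\varepsilon_0}B_\varepsilon(\varepsilon^2\eta)\,\frac{d\varepsilon}\varepsilon .$$

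The rapid decay of $\widehat\Psi$ and of its $\xi$-derivatives gives $|\partial^\alpha B_\varepsilon(\eta)|\le C(1+\operatorname{dist}(\eta,V)/\varepsilon)^{-l}$ for every $l$. Since $V$ is compact and omits $0$, it follows that
$$\big|\partial_\eta^\alpha\,[B_\varepsilon(\varepsilon^2\eta)]\big|\le C(1+|\eta|)^{-|\alpha|}\min(R,R^{-1}),\qquad R=\varepsilon^2(1+|\eta|).$$
Integrating against $d\varepsilon/\varepsilon$ shows that $q$ is a symbol of order $0$. Also $\check q$ is supported in $|x|\le C\varepsilon_0$, so $q\in AS^0$.

Identity (10) follows from Fubini's theorem, because for symbols with this support condition the pairing $(\mathrm{Op}(\cdot)u,v)$ is integration against a fixed Schwartz function. Finally, substitute $r=\varepsilon^2t$ and use dominated convergence:
$$\lim_{t\to\infty}q(t\xi_0)=\frac12\int_0^\infty B_0(r\xi_0)\,\frac{dr}r .$$
This is positive, since $B_0=(2\pi)^n\big(\int\phi^2\big)\chi$. ∎

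## 5. Proof of Theorem A

Put $f=\mathrm{Op}(p)u$. Let $\Phi_t$ be the flow of $-H_a$, for $0\le t\le t_1-t_0$, so that $\Phi_t\gamma(t_1)=\gamma(t_1-t)$. Let $V'$ be a small closed ball about $\gamma(t_1)$, and put $K=\bigcup_t\Phi_tV'$. By Proposition 6 and the compactness of $\gamma$, we can choose $V'$ so that $b\ge0$ near $K$ and
$$[f]_{\sigma,K}<\infty,\qquad[u]_{\sigma+m-1,V'}<\infty\qquad\text{for all real }\sigma\le s .$$
Let $V$ be a smaller concentric closed ball, and put
$$I(t)=\int_{V'}w_V(\xi)\,F_u(\Phi_t\xi)^2\,d\xi .$$

The maps $\Phi_t$ are uniformly bi-Lipschitz near $V'$. So their Jacobians are bounded above and below, and $w_{\Phi_tV}\circ\Phi_t$ is comparable to $w_V$ on $V'$, uniformly in $t$ and $\varepsilon$. Lemma 2 for the pair $\Phi_tV\subset\Phi_tV'$ therefore gives
$$\int_{V'}w_V(\xi)\,M_u(\Phi_t\xi)^2\,d\xi\le CI(t)+C\varepsilon^{N-4k}.$$
By Proposition 4,
$$I'(t)\le CI(t)+C\varepsilon^{4m-4}\int_KF_f^2+C\varepsilon^{N-4k}.$$
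Grönwall's lemma now yields
$$\int_{\Phi_tV}F_u^2\le CI(t)\le C\int_{V'}F_u^2+C\varepsilon^{4m-4}\int_KF_f^2+C\varepsilon^{N-4k}.$$

Given a real $\sigma\le s$, take $N>4k+4|\sigma+m-1|+n$. Multiply by $\varepsilon^{-4(\sigma+m-1)-n}$ and integrate against $d\varepsilon/\varepsilon$. All three terms on the right give finite integrals, so $[u]_{\sigma+m-1,\Phi_tV}<\infty$. The set $\Phi_tV$ is a neighbourhood of $\gamma(t_1-t)$ that does not depend on $\sigma$. By Proposition 6, $\gamma(t_1-t)\notin WF_{s+m-1}(u)$. ∎

## 6. Proof of Theorem B

Let $G$ be the Heisenberg group, with $[X_1,X_2]=X_3$. Let it act on $\mathcal H=L^2(\mathbb R\times(2,\infty),\,dy\,d\lambda)$ by
$$\pi(\exp x)v(y,\lambda)=e^{-i\lambda(x_3+x_2(y+x_1/2))}\,v(y+x_1,\lambda).$$
Take $p=\xi_1$, so that $m=1$ and $\mathrm{Op}(p)=i\partial_y$. The curve $\gamma(t)=(0,-t,1)$, $0\le t\le2$, is an integral curve of $H_p$ on which $p=0$. Take
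$$u(y,\lambda)=h(y)c(\lambda),\qquad c(\lambda)=\frac1{\sqrt\lambda\,\log\lambda},$$
where $h\in C_c^\infty(-1,1)$ equals $1$ near $0$. Both $u$ and $\mathrm{Op}(p)u$ lie in $\mathcal H$, so $WF_0(\mathrm{Op}(p)u)=\emptyset$.

With $\mu=\varepsilon^2\lambda$ and $y'=y+\varepsilon x_1/2$, we have
$$W_\xi u(y,\lambda)=c(\lambda)\int\phi(x)\,h(y+\varepsilon x_1)\,e^{iS/\varepsilon}\,dx,\qquad S=\xi_1x_1+(\xi_2-\mu y')x_2+(\xi_3-\mu)x_3 .$$

*The point $\gamma(2)$ is regular.* On the support of the integrand, $|y'|\le5/4$. For $\xi$ near $(0,-2,1)$, the vector $(\xi_2-\mu y',\,\xi_3-\mu)$ is then bounded away from $0$, uniformly in $\mu>0$. Integration by parts in $(x_2,x_3)$ gives $|W_\xi u|\le C_l\varepsilon^lc(\lambda)\mathbf 1_{|y|\le2}$ for every $l$. By Proposition 6, $\gamma(2)\notin WF_\infty(u)$.

*The point $\gamma(0)$ is singular.* Let $V$ be any sufficiently small cube about $(0,0,1)$, and let $\varepsilon$ be small. Take $\xi\in V$ with $|\xi_1|\le\varepsilon$, and consider the points $(y,\lambda)$ with
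$$|\xi_2-\mu y|\le\varepsilon,\qquad|\xi_3-\mu|\le\varepsilon .$$
They form a set of area at least $1$, on which $\lambda$ is comparable to $\varepsilon^{-2}$. At these points $h=1$ in the integrand. Also $|S/\varepsilon|\le1$, because $|x|\le1/4$. Hence $|W_\xi u|\ge c(\lambda)\cos(1)\int\phi$ there, and so $F_u(\xi)^2\ge C^{-1}\varepsilon^2/\log^2\varepsilon$.

The points $\xi$ under consideration have volume comparable to $\varepsilon$. Thus
$$\varepsilon^{-3}\int_VF_u^2\ge\frac{1}{C\log^2\varepsilon},$$
and $[u]_{\sigma,V}=\infty$ for every $\sigma>0$. By Proposition 6, $\gamma(0)\in WF_{1-\delta}(u)$ for every $\delta<1$. So $(\mathrm P_\delta)$ fails with $s=0$. ∎

## References

[CF] A. Córdoba and C. Fefferman, *Wave packets and Fourier integral operators*, Comm. Partial Differential Equations 3 (1978), 979–1005.

[Gé] P. Gérard, *Moyennisation et régularité deux-microlocale*, Ann. Sci. École Norm. Sup. 23 (1990), 89–121.

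[Go] R. Goodman, *Elliptic and subelliptic estimates for operators in an enveloping algebra*, Duke Math. J. 47 (1980), 819–833.

[Gr] K. Gröchenig, *Foundations of Time-Frequency Analysis*, Birkhäuser, 2001.

[H] L. Hörmander, *On the existence and the regularity of solutions of linear pseudo-differential equations*, Enseign. Math. 17 (1971), 99–163.

[KKI] K. Kato, M. Kobayashi and S. Ito, *Remark on characterization of wave front set by wave packet transform*, arXiv:1408.1370.

[M] D. Manchon, *Front d'onde et propagation des singularités pour un vecteur-distribution*, Colloq. Math. 81 (1999), 161–191; arXiv:math/9811010. All statements about [M] refer to the arXiv text.

[N] E. Nelson, *Analytic vectors*, Ann. of Math. 70 (1959), 572–615.

[NV] P. D. Nelson and A. Venkatesh, *The orbit method and analysis of automorphic forms*, Acta Math. 226 (2021), 1–209; arXiv:1805.07750.

[T1] D. Tataru, *Strichartz estimates for operators with nonsmooth coefficients and the nonlinear wave equation*, Amer. J. Math. 122 (2000), 349–376.

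[T2] D. Tataru, *On the Fefferman–Phong inequality and related problems*, Comm. Partial Differential Equations 27 (2002), 2101–2138.
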